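\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Sharp limits of stabilization by frequency modulation in exciton-polariton condensate arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a static modulation of on-site frequencies restores stable synchronous lasing in a weakly lasing array of exciton-polariton condensates. For the diatomic array we obtain all plane waves in parametric form, together with a necessary and sufficient stability criterion for the synchronous one. The criterion gives, in closed form, the exact range of conservative nonlinearity in which some frequency mismatch stabilizes this wave. In two or more dimensions no plane wave is stable outside that range. Longer periods remove the restriction: for every nonlinearity and every pumping above threshold, we construct a periodic modulation of the chain that supports a stable phase-locked state. Its period is bounded independently of the nonlinearity and grows as the inverse square root of the distance to threshold. We prove that this order is optimal.
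\end{abstract}
\maketitle

\section{Introduction}

Exciton-polariton condensates in microcavities \cite{Kasprzak,Balili} can be arranged into arrays of condensation centers. Radiative coupling allows such centers to lase together even when each one is below its own threshold \cite{Aleiner}. The polariton interaction works against this coherence, since it drives a modulational instability of Benjamin-Feir type \cite{Aranson}.

Tikhomirov, Kanakov, Altshuler, and Ivanchenko \cite{TKAI} studied a chain with alternating on-site frequencies. They solved the homogeneous stability problem analytically and treated the diatomic one numerically. Their diagrams single out the mode $k_0=0$ as the most robust, and show that frequency mismatch can stabilize it at nonlinearities where the homogeneous chain is unstable. How far this effect extends was left open.

Stabilization by heterogeneity is also known for pendulum chains \cite{Braiman} and for oscillator and laser networks \cite{Zhang,Barioni}. A general framework for it has recently been proposed \cite{Montanari}. In the continuous Ginzburg-Landau equation, the instability has been suppressed by potentials modulated in both space and time, with numerical optimization at strong nonlinearity \cite{Kumar}. Complex periodic potentials for polaritons were studied in Ref.~\cite{Yoon}. Locked states of two coupled oscillators are well understood \cite{Aleiner,Aronson,Rohm}. To our knowledge, none of these works gives a sharp limit of stabilization for the lattice, or shows that a static frequency profile can always achieve it. We do both here.

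We use the model of Ref.~\cite{TKAI} with a general detuning profile. After rescaling time by a factor of two and substituting $z_n\to(-1)^nz_n$, it reads
\begin{equation}\label{model}
\dot z_n=(-g+i\delta_n)z_n-d|z_n|^2z_n+\kappa(z_{n-1}+z_{n+1}),
\end{equation}
where
\[
d=1+i\alpha,\qquad \kappa=\gamma-i=|\kappa|e^{-i\chi},\qquad 0<\chi<\pi/2 .
\]
Here $g>0$ is the net on-site loss, $\alpha\ge0$ the conservative nonlinearity, and $\gamma>0$ the radiative coupling. The Josephson coupling and the nonlinear loss equal one. The diatomic array has $\delta_n=(-1)^n\Delta$. On a ring,
\begin{equation}\label{balance}
\frac12\frac{\rm d}{{\rm d}t}\sum|z_n|^2=\sum\left[\mu|z_n|^2-\gamma|z_{n+1}-z_n|^2-|z_n|^4\right]
\end{equation}
with $\mu=2\gamma-g$. No profile lases if $\mu\le0$, so we assume $0<g<2\gamma$ throughout.

A \emph{locked state of period $p$} is a nonzero solution $z_n=Z_ne^{i\Omega t}$ with $\delta_{n+p}=\delta_n$ and $Z_{n+p}=\sigma Z_n$, $\sigma=\pm1$. We call a state \emph{stable} if two conditions hold on the infinite lattice. First, all Bloch eigenvalues of its linearization have negative real part, except for a simple zero at Bloch number $k=0$, which is due to phase invariance. Second, the branch through this zero obeys $\re\lambda\le-{\rm const}\cdot|k|^2$ with a positive constant. A stable state is an orbitally asymptotically stable cycle on every ring that fits it, however long. We call a state \emph{unstable} if some eigenvalue has positive real part.

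Section~\ref{s2} solves the diatomic problem. Section~\ref{s3} treats longer periods, with the technical proofs given in the Appendix.

\section{Plane waves and the limit of diatomic stabilization}\label{s2}

\subsection{Homogeneous array}

For $\delta_n=0$ the uniform state has occupation $m=\mu$. Perturbations with wave number $k$ evolve with the matrix $m\mathcal M(r)$, where $r=(2-2\cos k)/m$ and
\begin{equation}\label{hom}
\mathcal M(r)=-\begin{pmatrix}d+\kappa r&d\\ \bar d&\bar d+\bar\kappa r\end{pmatrix}.
\end{equation}
The trace is negative and $\det\mathcal M=r[|\kappa|^2r+2(\gamma-\alpha)]$. The state is therefore stable exactly when $\alpha<\gamma$, as found in Ref.~\cite{TKAI}.

\subsection{Waves of the diatomic array}

In this section the lattice may have any dimension $D$. We replace $z_{n-1}+z_{n+1}$ by $1/D$ times the sum over nearest neighbors, and put $\delta_n=\pm\Delta$ on the two sublattices.

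A plane wave equals $xe^{iq\cdot n+i\Omega t}$ on the sublattice with detuning $\Delta$, and $ye^{iq\cdot n+i\Omega t}$ on the other one. The \emph{synchronous wave} $q=0$ is the mode $k_0=0$ of Ref.~\cite{TKAI}. Put $C(q)=D^{-1}\sum_j\cos q_j$ and $K=2\kappa C(q)$. Then
\begin{equation}\label{wave}
\begin{aligned}
i\Omega x&=(-g+i\Delta-d|x|^2)x+Ky,\\
i\Omega y&=(-g-i\Delta-d|y|^2)y+Kx.
\end{aligned}
\end{equation}
A nonzero solution requires $Kxy\ne0$. Shifting every $q_j$ by $\pi$ changes the signs of $C$ and $y/x$, so we may take $C>0$. Allowing both signs of $\Delta$, we may also take $|y|\ge|x|$. Write
\[
m_x=|x|^2=me^{-u},\quad m_y=|y|^2=me^{u},\quad y/x=e^{u-i\theta},
\]
with $u\ge0$. Dividing Eqs.~(\ref{wave}) by $x$ and $y$ and taking real parts gives
\begin{equation}\label{real}
|K|\cos(\chi\pm\theta)=ge^{\mp u}+me^{\mp2u},
\end{equation}
or equivalently
\begin{equation}\label{arc}
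\begin{aligned}
2\gamma C\cos\theta&=g\cosh u+m\cosh2u,\\
2C\sin\theta&=g\sinh u+m\sinh2u .
\end{aligned}
\end{equation}
The imaginary parts determine $\Omega$ and the mismatch,
\begin{equation}\label{Delta}
\Delta=2C(\sinh u\cos\theta+\gamma\cosh u\sin\theta)-\alpha m\sinh u .
\end{equation}

The right-hand sides of Eqs.~(\ref{arc}) increase with $u$. Hence each $m\in(0,2\gamma C-g]$ determines exactly one pair $u\ge0$, $0\le\theta<\pi/2-\chi$, and no other $m$ is possible. Equations (\ref{arc}) and (\ref{Delta}) thus list all plane waves for all mismatches.

For $C=1$ and $m\to0$ the pair $(u,\theta)$ tends to $(u_*,\theta_*)$, where
\begin{equation}\label{star}
\sinh^2u_*=\frac{4\gamma^2-g^2}{g^2(1+\gamma^2)},\qquad \tan\theta_*=\gamma\tanh u_* .
\end{equation}
The mismatch tends to $\Delta_c=g^{-1}\sqrt{(4\gamma^2-g^2)(4+g^2)}$, which is the linear excitation threshold of Ref.~\cite{TKAI}.

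\begin{lemma}\label{L1}
Every plane wave has $u<u_*$ and $\theta<\theta_*$.
\end{lemma}
\begin{proof}
Eliminating $\theta$ from Eqs.~(\ref{arc}) and using $m>0$ gives
\[
\frac{g^2\cosh^2u}{4\gamma^2}+\frac{g^2\sinh^2u}{4}<C^2\le1 .
\]
The left side increases with $u$ and equals one at $u_*$, so $u<u_*$. Then Eq.~(\ref{real}) gives
\[
2|\kappa|\cos(\chi+\theta)>ge^{-u}>ge^{-u_*}=2|\kappa|\cos(\chi+\theta_*).\qedhere
\]
\end{proof}

\subsection{Stability criterion}

Perturb a wave as $z_n(1+\xi_n)$. At Bloch vector $k$, the neighbor couplings of $\xi$ and $\bar\xi$ acquire the factors $C(q+k)/C(q)$ and $C(q-k)/C(q)$. Suppose these factors have a common value $c$. For $q=0$ this always holds, with $c=C(k)$. Then
\begin{equation}\label{lin}
\begin{aligned}
\dot\xi_x&=-dm_x(\xi_x+\bar\xi_x)+a(c\,\xi_y-\xi_x),\\
\dot\xi_y&=-dm_y(\xi_y+\bar\xi_y)+b(c\,\xi_x-\xi_y),
\end{aligned}
\end{equation}
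where
\[
a=|K|e^{u-i(\chi+\theta)},\quad b=|K|e^{-u-i(\chi-\theta)},\quad ab=K^2 .
\]
Define
\begin{gather*}
A_x=a+dm_x,\qquad \Gamma_x=\re A_x=g+2m_x,\\
\Pi_x=|a|^2+2m_x\re(\bar da),
\end{gather*}
and define $A_y,\Gamma_y,\Pi_y$ in the same way from $b$ and $m_y$. With $s=c^2$, the characteristic polynomial of Eqs.~(\ref{lin}) is
\begin{align}
P(\lambda,s)={}&(\lambda^2+2\Gamma_x\lambda+\Pi_x)(\lambda^2+2\Gamma_y\lambda+\Pi_y)\nonumber\\
&-s(t_2\lambda^2+t_1\lambda+t_0)+s^2|K|^4,\label{P}
\end{align}
where $t_2=2\re K^2$ and $t_1=2\re[\bar K^2(A_x+A_y)]$. Phase invariance gives $P(0,1)=0$, which fixes $t_0$. Thus $P=\lambda^4+a_1\lambda^3+a_2\lambda^2+a_3\lambda+a_4$ with
\begin{equation}\label{coef}
\begin{aligned}
a_1&=2(\Gamma_x+\Gamma_y),\\
a_2(s)&=\Pi_x+\Pi_y+4\Gamma_x\Gamma_y-st_2,\\
a_3(s)&=2(\Gamma_x\Pi_y+\Gamma_y\Pi_x)-st_1,\\
a_4(s)&=(1-s)(\Pi_x\Pi_y-s|K|^4).
\end{aligned}
\end{equation}
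Put $B=a_3(1)$. We use $\bar K^2a=|a|^2\bar b$ and $2\Gamma_x-a=\bar a+2m_x$, together with the same identities for the other sublattice, to get
\begin{align}
B={}&2m_y[\Pi_x+\re(\bar d\bar ab)]+2m_x[\Pi_y+\re(\bar da\bar b)]\nonumber\\
={}&2m\big[e^{u}\Pi_x+e^{-u}\Pi_y\nonumber\\
&+2|K|^2(\cosh u\cos2\theta+\alpha\sinh u\sin2\theta)\big].\label{B}
\end{align}

\begin{theorem}\label{T1}
In any dimension, the synchronous wave is stable if and only if
\begin{equation}\label{crit}
\Pi_x>0,\qquad \Pi_x\Pi_y>|K|^4,\qquad 0<B<a_1a_2(1).
\end{equation}
\end{theorem}
\begin{proof}
The variable $s$ covers $[0,1]$. The roots at $s=0$ lie in the left half-plane exactly when $\Pi_x,\Pi_y>0$. At $s=1$ there are a simple zero and three roots in the left half-plane exactly when $0<B<a_1a_2(1)$. The branch through zero is
\[
\lambda=-\frac{\Pi_x\Pi_y-|K|^4}{B}(1-s)+O\big((1-s)^2\big).
\]
These facts prove necessity.

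Now assume (\ref{crit}). By the Routh-Hurwitz criterion it suffices to show that $a_3$, $a_4$ and
\[
H=a_1a_2a_3-a_3^2-a_1^2a_4
\]
are positive for $0\le s<1$. For $a_4$ this follows from Eqs.~(\ref{coef}). Both $a_3$ and $H$ are positive at $s=0$, where the polynomial is stable. They are also positive at $s=1$, where $H=B[a_1a_2(1)-B]$. The function $a_3$ is linear in $s$. The function $H$ is quadratic, with leading coefficient
\[
a_1t_1t_2-t_1^2-a_1^2|K|^4=-|t_1-a_1K^2|^2\le0 ,
\]
so it is concave. Both are therefore positive on $[0,1]$.
\end{proof}

The last condition in (\ref{crit}) is the stability condition of a detuned pair of oscillators. For a pair without nonlinear loss, the corresponding boundary was found in Ref.~\cite{Aleiner}. The lattice adds only the first two conditions, and no scan over wave numbers is needed.

\subsection{Largest nonlinearity that mismatch can stabilize}

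Define
\[
\tau=\tanh u_*\tanh2u_*=\frac{2(4\gamma^2-g^2)}{8\gamma^2+(\gamma^2-1)g^2}\in(0,1).
\]
If $\gamma^2\tau<1$, put
\begin{equation}\label{ac}
\alpha_c=\frac{\gamma(1+\tau)}{1-\gamma^2\tau}
=\frac{\gamma\,[16\gamma^2+(\gamma^2-3)g^2]}{8\gamma^2(1-\gamma^2)+(3\gamma^2-1)g^2}.
\end{equation}
Otherwise put $\alpha_c=\infty$.

\begin{theorem}\label{T2}
(a) If $\alpha<\alpha_c$, the synchronous wave is stable for all sufficiently small $m$. The corresponding mismatches (\ref{Delta}) tend to $\Delta_c$.

(b) If $\alpha\ge\alpha_c$, every synchronous wave is unstable, whatever $\Delta$ is. For $D\ge2$ the same holds for every plane wave.
\end{theorem}
\begin{proof}
Write $\Pi_x=|a|^2(1+2e_x)$ and $\Pi_y=|b|^2(1+2e_y)$, where $e_x=m_x\re(d/a)$ and $e_y=m_y\re(d/b)$. Substitution gives
\begin{gather}
e_x+e_y=\frac{2m\cos\theta\cosh2u}{|K||\kappa|}\,F(u,\theta),\label{sum}\\
F=\gamma-\alpha+(1+\alpha\gamma)\tan\theta\tanh2u .\nonumber
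\end{gather}
Since $\tan\theta_*\tanh2u_*=\gamma\tau$, we have $F(u_*,\theta_*)>0$ exactly when $\alpha<\alpha_c$.

(a) Let $m\to0$. Then $\Pi_x\to|a|^2>0$, and
\[
\Pi_x\Pi_y-|K|^4=2|K|^4(e_x+e_y)+O(m^2)
\]
is positive by Eq.~(\ref{sum}). By Eq.~(\ref{B}), the ratio $B/(4m|K|^2)$ tends to
\[
\cosh3u_*+\cosh u_*\cos2\theta_*+\alpha\sinh u_*\sin2\theta_*>0 .
\]
Finally, $B\to0$ while $a_1a_2(1)\to4g(|a-\bar b|^2+4g^2)>0$. Theorem~\ref{T1} applies.

(b) Lemma~\ref{L1} gives $F(u,\theta)<F(u_*,\theta_*)\le0$. Hence $e_x+e_y<0$ for every plane wave. If $\Pi_x$ or $\Pi_y$ is negative, $P(\lambda,0)$ has a positive root. Otherwise the inequality of arithmetic and geometric means gives
\[
\Pi_x\Pi_y\le|K|^4(1+e_x+e_y)^2<|K|^4 .
\]
Then $a_4(s)<0$ for $s$ slightly below one, and $P$ again has a positive root. This settles $q=0$.

For $D\ge2$ it remains to show that Eqs.~(\ref{lin}) occur with every $c\in[0,1]$ for any $q$. The two coupling factors agree when $\sum_j\sin q_j\sin k_j=0$, and then
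\[
c=\sum_j\cos q_j\cos k_j\Big/\sum_j\cos q_j .
\]
Number the axes so that $|\sin q_1|$ is largest, and start from $k=0$, where $c=1$. Take in turn each $j\ge2$ with $\cos q_j>0$, and move $k_j$ from $0$ to $\pi$. Meanwhile keep the constraint by choosing $k_1\in[-\pi/2,\pi/2]$ with
\[
\sin q_1\sin k_1=-\sin q_j\sin k_j .
\]
If all $\sin q_j$ vanish, take $k_1=0$. This path is continuous. At its end the numerator of $c$ equals $\cos q_1-\sum_{j\ge2}|\cos q_j|\le0$, so $c$ takes every value in $[0,1]$.
\end{proof}

Since $\tau>0$, we always have $\alpha_c>\gamma$. Mismatch therefore widens the stable range at every pumping, but the gain disappears as $g\to2\gamma$. It stabilizes every nonlinearity exactly when
\begin{equation}\label{all}
\gamma>1\quad\text{and}\quad g^2\le\frac{8\gamma^2(\gamma^2-1)}{3\gamma^2-1}.
\end{equation}
If the Josephson coupling dominates, $\gamma<1$, then $\alpha_c<2\gamma/(1-\gamma^2)$ at every pumping.

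For example, Ref.~\cite{TKAI} studied the transition to chaos at $\gamma=0.5$ and $g=0.0667$. There Eq.~(\ref{ac}) gives $\alpha_c\approx1.33$. At the strongly chaotic value $\alpha=2.667$ of that study, no mismatch can stabilize the synchronous wave.

\section{Longer periods: from limited to universal stabilization}\label{s3}

We return to the chain (\ref{model}) and allow any periodic profile $\delta_n$. Let
\begin{equation}\label{M}
k_g=\arccos\frac{g}{2\gamma},\qquad M=\left\lfloor\frac{\pi}{k_g}\right\rfloor\ge2 .
\end{equation}
An open homogeneous chain of $n$ sites has largest linear gain $2\gamma\cos[\pi/(n+1)]$. So $M$ is the length of the shortest such chain that is above threshold.

\begin{theorem}\label{T3}
(a) For every $\gamma>0$, $0<g<2\gamma$ and $\alpha\ge\gamma$, there is a profile with a stable locked state of period $M+1$ or $M+2$. For given $g$ and $\gamma$, period $M+1$ suffices for all such $\alpha$ with at most one exception.

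(b) For every $\alpha>\gamma$ there is a constant $c_0=c_0(\alpha,\gamma)>0$ with the following property. For any $g$ and any profile, every locked state of period $p<c_0(2\gamma-g)^{-1/2}$ is unstable.
\end{theorem}

The construction for part (a) divides the chain into islands of $M$ sites, separated by one or two strongly detuned barrier sites. A single center cannot oscillate when $g>0$, so the islands serve as the elementary oscillators.

The main difficulty is to make an island oscillate stably for an arbitrary $\alpha$. We detune its ends until only one mode remains, slightly above threshold. This mode is complex, so it replaces the nonlinear coefficient $d$ by $dR$ with a complex factor $R$. For large $\alpha$, even a small positive $\arg R$ would make the onset subcritical. We choose the detuning so that the phase of the mode rises where its amplitude falls. This forces $\arg R<0$ and keeps the onset supercritical for all $\alpha\ge\gamma$.

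The barriers then couple the islands weakly, and either their in-phase or their anti-phase arrangement is stable. This last step is the classical mechanism of weakly coupled oscillators \cite{Kuramoto,Kopell}. A similar selection by the sign of the coupling appears in the dimer chains of Ref.~\cite{Osipov}.

Part (b) rests on Eq.~(\ref{balance}), which does not contain the detunings. It forces a state of short period to be almost uniform, and such a state inherits the instability of the homogeneous array. Both parts are proved in the Appendix.

\begin{corollary}
Let $p_{\min}$ be the least period of a stable locked state, taken over all profiles. For $\alpha>\gamma$,
\begin{equation}\label{pmin}
\frac{c_0(\alpha,\gamma)}{\sqrt{2\gamma-g}}\le p_{\min}\le\pi\sqrt{\frac{\gamma}{2\gamma-g}}+2 .
\end{equation}
If $g<\gamma$, then
\begin{equation}\label{three}
p_{\min}=\begin{cases}1,&\alpha<\gamma,\\ 2,&\gamma\le\alpha<\alpha_c,\\ 3,&\alpha\ge\alpha_c,\end{cases}
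\end{equation}
except that $p_{\min}$ may equal $4$ at one value of $\alpha\ge\alpha_c$.
\end{corollary}
\begin{proof}
Equation (\ref{pmin}) follows from Theorem~\ref{T3} and $k_g^2\ge(2\gamma-g)/\gamma$. For $g<\gamma$ we have $M=2$. A constant added to all $\delta_n$ only shifts $\Omega$, so profiles of period one and two are homogeneous and diatomic, respectively. For these periods $\sigma=-1$ admits no nonzero state, because the coupling then supplies no gain. Equation (\ref{three}) now follows from Eq.~(\ref{hom}) and Theorems~\ref{T2} and \ref{T3}.
\end{proof}

In particular, a modulation of period three or four supports stable lasing in the strongly chaotic example above.

\section{Conclusion}

We have replaced the numerical stability analysis of the synchronous wave in the diatomic array by the exact criterion (\ref{crit}). The recovery of stability observed in Ref.~\cite{TKAI} is possible precisely for $\alpha<\alpha_c$. In two or more dimensions, no other plane wave is stable beyond this limit.

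The limit is specific to period two. A static frequency profile supports stable synchronous lasing of the chain for every nonlinearity and every pumping at which lasing is possible. The required period scales as $(2\gamma-g)^{-1/2}$, and for $g<\gamma$ it never exceeds four.

Some questions remain. In one dimension we have not excluded stable traveling waves with $q\ne0$ for $\alpha\ge\alpha_c$. The bounds (\ref{pmin}) match in order but not in the constant. Finally, the stability proved here is local. We have not estimated the basins of attraction or the barrier height that the construction needs.

\appendix*
\section{Proof of Theorem~\ref{T3}}

\subsection{Threshold mode of an island}

The linear part of an isolated island is $L-g$, where $L=\kappa A+i\diag(\delta_n)$ and $A$ is the adjacency matrix of a path with $M$ sites.

\begin{lemma}\label{L2}
There are real detunings, independent of $\alpha$, for which $L$ has a simple eigenvalue $g+i\Omega_0$ and all its other eigenvalues have real part below $g$. The eigenvector $f$ has no zero entries, $\sum f_n^2\ne0$, and
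\begin{equation}\label{R}
R=\frac{\sum|f_n|^2f_n^2}{\sum f_n^2}\quad\text{obeys}\quad 2\chi-\pi\le\arg R<0 .
\end{equation}
\end{lemma}

\begin{proof}
We first construct an eigenvector $f_n=\rho_ne^{i\vartheta_n}$, $\rho_n>0$, whose eigenvalue has real part $g$, such that
\begin{equation}\label{order}
0\le\vartheta_n\le\frac\pi2-\chi,\qquad(\rho_n-\rho_l)(\vartheta_n-\vartheta_l)\le0 .
\end{equation}
The second inequality will be strict for some pair $n,l$.

\emph{Case $M=2$.} Here $g<\gamma$. Define $\vartheta\in(0,\pi/2-\chi)$ and $\rho\in(0,1)$ by
\[
\sin^2\vartheta=\frac{\gamma^2-g^2}{|\kappa|^2},\qquad \rho^2=\frac{\cos(\chi+\vartheta)}{\cos(\chi-\vartheta)} .
\]
The vector $f=(1,\rho e^{i\vartheta})$ satisfies (\ref{order}), and
\[
\re(\kappa f_2/f_1)=\re(\kappa f_1/f_2)=g .
\]
Choosing the detunings to equalize the imaginary parts makes $f$ an eigenvector.

\emph{Case $M\ge3$.} Here $g\ge\gamma$. Label the sites $n=-h,\dots,h$, where $h=(M-1)/2\ge1$ may be a half-integer. For $t\ge0$ put
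\[
E=\frac g\gamma+\frac{it}{\kappa}=2\cos(k_1-ik_2),\quad 0<k_1<\pi,\quad k_2\ge0 .
\]
Then $\re(\kappa E)=g$. The numbers $k_1,k_2$ depend continuously on $t$, and $k_2>0$ for $t>0$. The sequence
\begin{align*}
f_n&=\cos[(k_1-ik_2)n]\\
&=\cos k_1n\cosh k_2n+i\sin k_1n\sinh k_2n
\end{align*}
is even in $n$ and solves $f_{n-1}+f_{n+1}=Ef_n$.

At $t=0$ we have $k_1=k_g\in(\pi/(M+1),\pi/M]$. Hence $hk_1<\pi/2<(h+1)k_1<\pi$, which gives $\vartheta_h=0$ and $\vartheta_{h+1}=\pi$. For large $t$ we have $\re E<0$, so $k_1>\pi/2$. There is thus a first $t_1>0$ at which $hk_1=\pi/2$.

On $[0,t_1]$ the numbers $f_h$ and $f_{h+1}$ are nonzero and have nonnegative imaginary parts. Their phases are therefore continuous and lie in $[0,\pi]$. At $t_1$ we have $\vartheta_h=\pi/2$, so $\vartheta_{h+1}-\vartheta_h\le\pi/2$. Hence for some $t\in(0,t_1)$,
\begin{equation}\label{jump}
\vartheta_{h+1}-\vartheta_h=\frac\pi2+\chi .
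\end{equation}
Fix this $t$. Then $\kappa f_{h+1}=iwf_h$ with real $w>0$. Give both end sites the detuning $w$ and all other sites zero. The restriction of $f$ to the island is then an eigenvector of $L$ with eigenvalue $\kappa E$.

Equation (\ref{jump}) gives $\vartheta_h\le\pi/2-\chi$. Since $\tan\vartheta_n=\tan k_1n\,\tanh k_2n$ and $k_1h<\pi/2$, the phases on the island are nonnegative and increase strictly with $|n|$.

The real part of the eigenvalue equation at the end site reads
\[
|\kappa|\frac{\rho_{h-1}}{\rho_h}\cos(\chi+\vartheta_h-\vartheta_{h-1})=g .
\]
Therefore $\rho_{h-1}/\rho_h>g/\gamma\ge1$. Moreover, with $j=2n+1$,
\[
\rho_{n+1}^2-\rho_n^2=\sinh k_2\sinh k_2j-\sin k_1\sin k_1j .
\]
The ratio $\sinh k_2j/\sin k_1j$ increases with $j$ for $0<k_1j<\pi$. The difference is negative at $n=h-1$, so it is negative for all $0\le n\le h-1$. The amplitudes thus decrease strictly with $|n|$, and (\ref{order}) holds.

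\emph{The factor $R$.} In both cases, $S_2=\sum f_n^2$ and $S_4=\sum|f_n|^2f_n^2$ are sums of nonzero terms in the sector $0\le\arg\le\pi-2\chi$. This sector is convex and has opening below $\pi$, so both sums are nonzero and lie in it. By (\ref{order}),
\[
\im(S_4\bar S_2)=\sum_{n<l}\rho_n^2\rho_l^2(\rho_n^2-\rho_l^2)\sin2(\vartheta_n-\vartheta_l)<0 .
\]
This proves Eq.~(\ref{R}).

\emph{The other eigenvalues.} We use Ky Fan's inequality \cite{Fan}. It states that the real parts of any two eigenvalues of a matrix, counted with multiplicity, sum to at most the sum of the two largest eigenvalues of its Hermitian part. The Hermitian part of $L$ is $\gamma A$. With $\beta=\pi/(M+1)$, the bound is
\[
2\gamma(\cos\beta+\cos2\beta)=4\gamma\cos\frac\beta2\cos\frac{3\beta}2<2g .
\]
The last step uses $k_g\le\pi/M\le3\beta/2\le\pi/2$. One eigenvalue has real part $g$, so every other has real part below $g$.
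\end{proof}

\subsection{Stable oscillation of an island}

Let $\alpha\ge\gamma$, so that $\pi/2-\chi\le\arg d<\pi/2$. By Eq.~(\ref{R}), the number $d_e=dR$ has its argument in $[\chi-\pi/2,\pi/2)$. Hence $\re d_e>0$.

Shift the detunings by $\zeta|f_n|^2$ and seek a locked state $Z=\sqrt\nu\,v$ of the island, normalized by $f^Tv=f^Tf$. The equation is $L_\nu v=0$, where
\[
L_\nu=L-g-i\Omega+\diag\big(i\zeta|f_n|^2-\nu d|v_n|^2\big).
\]
At $\nu=0$ it is solved by $(v,\zeta,\Omega)=(f,0,\Omega_0)$. Since $L^T=L$, the projection onto $f$ has coefficient $c(X)=f^TX/f^Tf$. The projected linearization in $(\zeta,\Omega)$ is $(\zeta',\Omega')\mapsto i(\zeta'R-\Omega')$. It maps $\mathbb R^2$ onto $\mathbb C$ because $\im R\ne0$. On the complement of $f$ the matrix $L-g-i\Omega_0$ is invertible. The implicit function theorem therefore gives a solution that is analytic in $\nu$ near zero.

The linearization about this state is the real-linear map
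\[
\mathcal AX=L_\nu X-\nu d\,(|v|^2X+v^2\bar X),
\]
with products taken componentwise. For small $\nu$ it has two eigenvalues near zero, and the rest stay in the left half-plane. On the two-dimensional critical subspace, first-order perturbation theory gives
\[
c\mapsto-2\nu d_e\re c+O(\nu^2).
\]
One eigenvalue is exactly zero, with eigenvector $iZ$. The other is $-2\nu\re d_e+O(\nu^2)$, which is negative for small $\nu>0$.

Let $Y$ be the real functional with $Y\mathcal A=0$ and $Y(iZ)=1$. Both the critical projection and the reduced map divided by $\nu$ are continuous at $\nu=0$. The limiting reduced map has simple eigenvalues, so
\begin{equation}\label{Y}
\sqrt\nu\,Y(X)\to\frac{\im[\bar d_e\,c(X)]}{\re d_e}\qquad(\nu\to0).
\end{equation}

\subsection{Chain of islands}

Number the island sites $1,\dots,M$. Append $\ell\in\{1,2\}$ barrier sites with detunings $jW$, $j=1,\dots,\ell$, and repeat this cell with period $p=M+\ell$. Put $\varepsilon=1/W>0$ and impose $Z_{n+p}=\sigma Z_n$.

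Multiply the stationary equations of the barrier sites by $\varepsilon$. At $\varepsilon=0$ they force the barrier amplitudes to vanish, and the island equations become those just solved. The zero eigenvalue of $\mathcal A$ is simple. Hence, with the overall phase fixed and $\Omega$ unknown, the implicit function theorem gives a locked state analytic in $\varepsilon$. Its barrier amplitudes are $O(\varepsilon)$.

Consider perturbations that gain the factor $\sigma e^{ik}$ per cell. The Bloch matrix has size $2p$. It is the sum of a bounded matrix and a diagonal one whose only nonzero entries are the distinct numbers $\pm ijW$ on the barrier sites. First-order perturbation theory gives $2\ell$ large eigenvalues with real part $-g+O(\varepsilon)$. The other $2M$ eigenvalues converge to those of $\mathcal A$. Both statements are uniform in $k$, so only the eigenvalue near zero needs attention.

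For bounded $\lambda$ we eliminate the barrier variables. Each barrier joins only two neighboring islands, and crossing its $j$th site contributes the factor $i\varepsilon\kappa/j$ at leading order. The reduced matrix is therefore
\[
\mathcal A(\varepsilon,\lambda)+\epsilon_+\mathcal C_+(\varepsilon,\lambda)+\epsilon_-\mathcal C_-(\varepsilon,\lambda),
\quad\epsilon_\pm=\varepsilon^\ell(e^{\pm ik}-1).
\]
The three operators are analytic, and real for real $\lambda$. At $\varepsilon=0$ the first is $\mathcal A$, and
\begin{gather*}
\mathcal C_+X=\sigma\kappa_\ell X_1\mathbf e_M,\qquad
\mathcal C_-X=\sigma\kappa_\ell X_M\mathbf e_1,\\
\kappa_\ell=\kappa(i\kappa)^\ell/\ell!\,,
\end{gather*}
where $\mathbf e_n$ is the unit vector at site $n$.

The small eigenvalue is an analytic function of the three variables $(\varepsilon,\epsilon_+,\epsilon_-)$, with real Taylor coefficients. By phase invariance it vanishes when $\epsilon_\pm=0$. Since $|\epsilon_\pm|^2=2\varepsilon^{2\ell}(1-\cos k)$, we obtain, uniformly in $k$,
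\begin{equation}\label{diff}
\re\lambda=-\varepsilon^\ell(1-\cos k)\,[Q+O(\varepsilon)],
\end{equation}
where $Q=Y\big((\mathcal C_++\mathcal C_-)iZ\big)$ is evaluated at $\varepsilon=0$. By Eq.~(\ref{Y}), as $\nu\to0$,
\begin{equation}\label{Q}
Q\to\frac{2\sigma}{\re d_e}\re\left[\bar d\,\bar R\,\kappa_\ell\frac{f_1f_M}{f^Tf}\right].
\end{equation}

The number in brackets is nonzero, and $\kappa_2/\kappa_1=i\kappa/2$ is not real. The limit (\ref{Q}) is therefore nonzero for at least one $\ell\in\{1,2\}$. For $\ell=1$ the bracket is $1-i\alpha$ times a nonzero number independent of $\alpha$, so its real part vanishes for at most one $\alpha$.

Choose $\ell$ and then $\sigma$ so that the limit is positive. Next fix $\nu$ small enough that the island is stable and $Q>0$. Finally take $W$ large. Equation (\ref{diff}) shows that the state is stable, which proves part (a).

\subsection{Instability of short periods}

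Doubling $p$ if necessary, we may assume $\sigma=1$. Put $\eta=p\sqrt{\mu/\gamma}$. We show that the state is unstable when $\eta$ is below a constant that depends only on $\alpha$ and $\gamma$. Below, $c_1,c_2,\dots$ denote positive constants of this kind.

Let $m=\max|Z_n|^2$, and choose the origin and the phase so that $Z_0=\sqrt m$. Put $v_n=Z_n/\sqrt m$. Equation (\ref{balance}), summed over one period, gives
\[
\gamma\sum|v_{n+1}-v_n|^2+m\sum|v_n|^4\le\mu p .
\]
The Cauchy-Schwarz inequality then yields $|v_n-1|\le\eta$. For $\eta\le1/2$ it follows that
\begin{equation}\label{small}
p^2m\le16\gamma\eta^2 .
\end{equation}

For the relative perturbation $\xi_n$ the detunings cancel, and the linearized equation is
\begin{multline}\label{div}
v_n^2\dot\xi_n=-dm\,v_n^2|v_n|^2(\xi_n+\bar\xi_n)\\
+\kappa\big[v_nv_{n+1}(\xi_{n+1}-\xi_n)-v_{n-1}v_n(\xi_n-\xi_{n-1})\big].
\end{multline}
Fix $r_0=(\alpha-\gamma)/|\kappa|^2$. Then $\det\mathcal M(r_0)<0$, so $\mathcal M(r_0)$ has one negative eigenvalue and one positive eigenvalue $\Lambda$. For small $\eta$, Eq.~(\ref{small}) lets us choose $k_0\in(0,\pi/p]$ with $2-2\cos k_0=r_0m$.

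Consider Eq.~(\ref{div}) and its conjugate on two-component sequences with $U_{n+p}=e^{ik_0p}U_n$. Write the eigenvalue problem as $[T_0(\lambda)+T_1(\lambda)]U=0$, where $T_0$ corresponds to $v_n\equiv1$.

In the Fourier basis $k_j=k_0+2\pi j/p$, $j=0,\dots,p-1$, the matrix $T_0$ has blocks $\lambda-m\mathcal M(r_j)$, with $r_j=(2-2\cos k_j)/m$. For $j\ne0$, Eq.~(\ref{small}) gives $r_j\ge c_1/\eta^2$. Also $\mathcal M(r)=-r\diag(\kappa,\bar\kappa)+O(1)$ for large $r$. For small $\eta$, therefore, $\det T_0$ has exactly one zero in the disc $|\lambda-m\Lambda|\le m\Lambda/2$. On the boundary circle, the inverse of block $j$ has norm at most $c_2/[m(1+r_j)]$.

Let $S$ act on block $j$ as multiplication by $\sqrt{m(1+r_j)}$. Then
\[
\|SU\|^2=\sum_n\big(m|U_n|^2+|U_{n+1}-U_n|^2\big),
\]
and $\|ST_0^{-1}S\|\le c_2$ on the circle. Summation by parts and the bound $|v_n-1|\le\eta$ give, on the same circle,
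\[
|\langle U',T_1U\rangle|\le c_3\eta\,\|SU'\|\,\|SU\| .
\]
Thus $\|S^{-1}T_1S^{-1}\|\le c_3\eta$.

If $c_2c_3\eta<1$, the matrix $T_0+tT_1$ is invertible on the circle for all $t\in[0,1]$. By the argument principle, $\det(T_0+T_1)$ has a zero inside the disc. This is an eigenvalue with $\re\lambda>m\Lambda/2>0$, which proves part (b).

\end{document}
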